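\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\be}{\mathbf e}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Hook formulae from elliptic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mihalcea, Naruse and Su extended Nakada's colored hook formula to Bruhat intervals $[v,w]$ of finite Weyl groups: a sum over paths equals a product over roots exactly when the Schubert variety $Y(v)$ is smooth at $w$. We lift this theorem from rational functions to theta functions, and from finite type to all Kac--Moody groups. The path sum comes from a partial fraction expansion of elliptic Schubert classes in their dynamical parameter. To reach every smooth point, we extend these classes to a larger space of parameters attached to the interval. By degeneration we obtain skew hook formulae in cohomology and in K-theory for all Kac--Moody groups.
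\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper proves an elliptic version of the colored hook formula, in the general form given to that formula by Mihalcea, Naruse and Su. We begin with their result.

Let $G$ be a complex Kac--Moody group with opposite Borel subgroups $B,B^-$, maximal torus $T$ and Weyl group $W$. Put $\fh=\operatorname{Lie}T$, and let $R^+$ be the set of positive real roots. For $v\le w$ set
\[ S(w/v)=\{\beta\in R^+: v\le s_\beta w<w\},\qquad S(w)=S(w/\id),\qquad Y(v)=\overline{B^-vB/B}. \]
An \emph{edge} $e\colon x\xrightarrow{\beta}y$ of the Bruhat graph is a pair $x<y=s_\beta x$ with $\beta\in R^+$. A function $\Lambda\colon[v,w]\to X^*(T)$ is \emph{admissible} if $\cW(x):=x\Lambda(x)-w\Lambda(x)$ is nonzero for $x\ne w$. The \emph{multiplicity} of $e$ is $m(e)=\langle x\Lambda(x),\beta^\vee\rangle$, and the edges of nonzero multiplicity form the \emph{$\Lambda$-Bruhat graph} $\Gamma$ on $[v,w]$. For a path $x_r\to\dots\to x_0=w$ in $\Gamma$ we write $e_i\colon x_i\xrightarrow{\beta_i}x_{i-1}$ and $m_i=m(e_i)$. For $G$ of finite type, \cite[Theorem 1.1]{MNS22} says that $Y(v)$ is smooth at $w$ if and only if
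\begin{equation}\label{E:MNS}
\sum_{v\le x_r\to\dots\to x_0=w}\ \prod_{i=1}^r\frac{m_i}{\cW(x_i)}=\prod_{\beta\in S(w/v)}\Bigl(1+\frac1\beta\Bigr).
\end{equation}
(It is stated there for $G/P$, which is a special case; see Remark \ref{rem:parabolic}.) For $v=\id$ and $w$ dominant minuscule this is Nakada's formula \cite{Na}. The case of $v=\id$ and constant dominant $\Lambda$ was extended to all Coxeter groups in \cite{MNS24}. Both papers point to a K-theoretic analogue, and \cite{MNS22} suggests that the whole theorem may have a Kac--Moody version.

We strengthen the theorem in two ways.
\begin{enumerate}
\item The factor $1+1/\beta$ is replaced by a quotient of theta functions. The cohomological and K-theoretic formulae both follow by degeneration.
\item The group $G$ is an arbitrary Kac--Moody group, symmetrizable or not.
\end{enumerate}
The interval and the admissible function remain arbitrary, and the formula still characterizes smoothness.

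Fix $\tau$ with $\operatorname{Im}\tau>0$, and put $L=\Z+\Z\tau$, $\be(x)=\exp(2\pi\sqrt{-1}\,x)$ and $q=\be(\tau)$. The Kronecker function is
\[ \delta(x,z)=\frac{\theta'(0)\,\theta(x+z)}{\theta(x)\,\theta(z)},\qquad \theta(x)=\sin(\pi x)\prod_{n\ge1}(1-q^n\be(x))(1-q^n\be(-x)). \]
Fix also $h\in\C\setminus\Q L$, and let $p(z)=\wp(h)-\wp(z)$, where $\wp$ is the Weierstrass function of $L$. When an element of $\fh^*$ is an argument of one of these functions, it is regarded as a linear function of a variable $t\in\fh$.

The elliptic path sum has one more parameter. A \emph{local weight} on $[v,w]$ is a function $x\mapsto\mu_x\in\fh^*$ such that for each edge $e\colon x\xrightarrow{\beta}y$ of $[v,w]$,
\[ \mu_x-\mu_y=\mu(e)\,\beta\quad\text{for some }\mu(e)\in\C. \]
A weight $\lambda\in\fh^*$ defines the local weight $x\mapsto x\lambda$, which we also denote by $\lambda$. We call $\mu$ \emph{regular} if $\mu(e)\notin L$ for all edges $e$ of $[v,w]$ that start at $v$.

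A \emph{marked path} is a path $v=x_r\to\dots\to x_0=w$ in $\Gamma$ together with marks $\omega_i=j_i+k_i\tau\in L$, where $0\le j_i,k_i<|m_i|$. Starting from $\mu^r=\mu$, put
\[ z_i=\frac{\mu^i(e_i)+\omega_i}{m_i},\qquad \mu^{i-1}=\mu^i-z_i\Lambda(x_i), \]
and define
\begin{equation}\label{E:H}
H_\Lambda(\mu)=\sum_{\text{marked paths}}\ \prod_{i=1}^r\frac{\be(k_i\beta_i)}{m_i}\;C_{e_i}(\mu^{i-1})\;\delta\bigl(\cW(x_i),z_i\bigr).
\end{equation}
For $e\colon x\to y$, the factor $C_e$ is an explicit product of $(\ell(y)-\ell(x)-1)/2$ values of $p$, independent of $t$ (Definition \ref{def:C}). In particular $C_e=1$ for a covering relation. For certain degenerate $\Lambda$ the sum must be evaluated from $w$ downwards; see \S\ref{sec:graph}.

\begin{theorem}\label{thm:main}
Let $G$ be any Kac--Moody group, let $v\le w$, and let $\Lambda$ be admissible. The meromorphic function $H_\Lambda$ does not depend on $\Lambda$, and it is holomorphic in $\mu$ at every regular $\mu$. The following are equivalent.
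\begin{enumerate}
\item[(a)] $Y(v)$ is smooth at $w$.
\item[(b)] The function $\kappa_x=-\sum_{\beta\in S(x/v)}\beta$ is a local weight on $[v,w]$, and
\begin{equation}\label{E:main}
H_\Lambda(h\kappa)=\prod_{\beta\in S(w/v)}\frac{\theta'(0)\,\theta(\beta+h)}{\theta(\beta)\,\theta(h)} .
\end{equation}
\item[(c)] $H_\Lambda(\mu)=\prod_{\beta\in S(w/v)}\delta(\beta,h_\beta)$ for some regular $\mu$ and some $h_\beta\in\C\setminus L$.
\end{enumerate}
If these hold and $\Lambda$ is Zariski generic, then each summand of \eqref{E:H} is finite at $\mu=h\kappa$.
\end{theorem}

All paths in \eqref{E:H} start at $v$. The second arguments of $\delta$ take over the role of the other starting points in \eqref{E:MNS}. For instance, $\delta(\beta,h)$ degenerates to $1/\beta+1/h$, and $1/h$ accounts for the trivial path. For dominant minuscule $w$ there are no marks, and we get an elliptic form of Nakada's formula (Corollary \ref{cor:Nakada}).

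The proof of \eqref{E:MNS} rests on the Chevalley formula for Segre--MacPherson classes, whose K-theoretic counterpart is given in \cite{MNS23}. We argue differently. The elliptic Schubert classes of Rim\'anyi--Weber \cite{RW20} and Kumar--Rim\'anyi--Weber \cite{KRW} depend on a dynamical parameter $\mu\in\fh^*$. We show that their poles in $\mu$ are indexed by edges of the Bruhat graph, and we compute the residues. Poles of this kind are the resonances of Aganagic--Okounkov \cite{AO}; see also \cite{KS}. The residue theorem on the line $\mu-z\Lambda(v)$ then gives a Chevalley-type recursion (Theorem \ref{thm:chev}), which unfolds to \eqref{E:H}.

The value $h\kappa$ is suggested by the elliptic genus of pairs of Borisov--Libgober \cite{BL}: it should correspond to the zero boundary divisor. For $v=\id$ it is the weight $h\rho$, where the factorization of the elliptic class is known and immediate (cf.\ \cite{LXZ}). At a general smooth point $\kappa$ does not come from any weight (\S\ref{ss:local}). For this reason we construct the elliptic classes for all local weights. The factorization then follows by comparing residues in $t$. The converse follows, as in \cite{MNS22}, from the smoothness criterion of Kumar \cite{Ku96} and Brion \cite{Br97}.

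\section{Preliminaries}

We follow \cite{Ku02} for Kac--Moody groups. The simple roots $\alpha_i$ are linearly independent, as are the simple coroots, and $X^*(T)$ contains fundamental weights, with sum $\rho$. All roots below are real. Distinct positive roots are not proportional, and the same holds for coroots. Put $\fh_{\rm int}=\{\xi\in\fh:\alpha_i(\xi)\in\Z\text{ for all }i\}$. Every root takes the value $1$ on $\fh_{\rm int}$, and every coroot takes the value $1$ on $X^*(T)$.

The function $\delta(x,z)$ has simple poles along $x\in L$ and $z\in L$, with $x\,\delta(x,z)|_{x=0}=1$. It satisfies the classical identities
\begin{equation}\label{E:delta}
\begin{gathered}
\delta(x,z)=\delta(z,x)=-\delta(-x,-z),\qquad \delta(x+j+k\tau,z)=\be(-kz)\,\delta(x,z)\quad(j,k\in\Z),\\
\delta(x,z)\,\delta(-x,z)=\wp(z)-\wp(x)=p(x)-p(z).
\end{gathered}
\end{equation}
In particular $p(x)=\delta(x,h)\delta(-x,h)$.

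For an edge $e\colon x\xrightarrow{\beta}y$ put $\gamma_e=x^{-1}\beta\in R^+$, so that $\lambda(e)=\langle\lambda,\gamma_e^\vee\rangle$ for $\lambda\in\fh^*$. Distinct edges with a common vertex have distinct roots $\gamma_e$. If $s=s_\alpha$ is a simple reflection and $\alpha\ne\beta$, then $se\colon sx\xrightarrow{s\beta}sy$ is an edge, and $\gamma_{se}=\gamma_e$. Define
\[ A(e)=\bigl(S(s_\beta)\cap S(y)\bigr)\setminus\bigl(S(x)\cup\{\beta\}\bigr),\qquad \zeta'=-s_\beta\zeta . \]

\begin{lemma}\label{lem:A}
(a) The map $\zeta\mapsto\zeta'$ is an involution of $A(e)$ without fixed points, and
\[ S(y)=\{\beta\}\sqcup A(e)\sqcup\iota(S(x)), \]
where $\iota$ is the injection given by $\iota(\zeta)=\zeta$ for $\zeta\in S(s_\beta)$ and $\iota(\zeta)=s_\beta\zeta$ otherwise.

(b) Let $s=s_\alpha$ be simple, $\alpha\neq\beta$. Then $\alpha\in A(e)$ if and only if $sx>x$ and $sy<y$, and in this case $A(e)=\{\alpha,\alpha'\}\sqcup sA(se)$. If $\alpha\notin A(e)\cup A(se)$, then $A(e)=sA(se)$.
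\end{lemma}

\begin{proof}
(a) A positive root $\zeta\notin S(s_\beta)$ lies in $S(y)$ if and only if $s_\beta\zeta\in S(x)$. A root $\zeta\in S(s_\beta)\setminus\{\beta\}$ lies in $S(y)$ if and only if $\zeta'\notin S(x)$. In the second case $\zeta+\zeta'$ is a positive multiple of $\beta$. Since $x^{-1}\beta>0$, the set $S(x)$ contains at most one of $\zeta,\zeta'$. If it contains one, then $S(y)$ contains that one only. If it contains neither, then $S(y)$ contains both.

(b) Let $Z(e)$ be the set of roots $\zeta\ne\beta$ with $x^{-1}\zeta>0>y^{-1}\zeta$. It is a union of pairs $\{\zeta,\zeta'\}$, and $A(e)$ is the union of the pairs with both members positive. We have $Z(se)=sZ(e)$, compatibly with the pairs, and $s$ changes the sign of $\pm\alpha$ only. The condition $sx>x$, $sy<y$ means that $\alpha\in Z(e)$. In that case write $\alpha+\alpha'=k\beta$. Applying $x^{-1}$ gives $k>0$, so $\alpha'=k\beta-\alpha$ is positive and $\{\alpha,\alpha'\}\subset A(e)$. Both assertions follow.
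\end{proof}

\section{Local weights on Bruhat intervals}

Let $\cK(I)$ be the vector space of local weights on an interval $I$. These are the classes of cohomological degree two of the moment graph of $I$, in the sense of \cite{GKM}. We need an extension property and a rigidity property.

Let $v\le w$, and let $s=s_\alpha$ be simple with $sw<w$. By the lifting property of the Bruhat order,
\begin{equation}\label{E:IJ}
I:=[v,w]\ \subset\ J:=I\cup sI=[\min(v,sv),w].
\end{equation}

\begin{lemma}\label{lem:ext}
(a) Every $\mu\in\cK(J)$ satisfies $\mu_{sx}-\mu_{sy}=s(\mu_x-\mu_y)$ for $x,y\in J$.

(b) Every $\mu\in\cK(I)$ extends to $J$. The extension is unique if $I\cap sI\ne\emptyset$. Otherwise its restriction to $sI$ is unique up to a constant.
\end{lemma}

\begin{proof}
Let $\mu\in\cK(I)$ and $I_0=I\cap sI$. For $x\in I_0$ we can write $\mu_x-s\mu_{sx}=c_x\alpha$, and $c_{sx}=c_x$. If $x,y\in I_0$ are joined by an edge with label $\beta\neq\alpha$, then
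\[ (c_x-c_y)\alpha=(\mu_x-\mu_y)-s(\mu_{sx}-\mu_{sy})\in\C\beta, \]
so $c_x=c_y$. The graph on $I_0$ is connected. Indeed, if $x\in I_0$ and $x<sx$, then $x\le sw$. By \cite[Theorem 2.5.5]{BB} there is a chain of covers from $x$ to $sw$ through elements $u$ with $u<su$, and these lie in $I_0$. Hence $c_x$ is a constant $c$. Applying this to $J$ in place of $I$ gives (a), and (a) gives the uniqueness in (b).

For existence put $\mu_x=s\mu_{sx}+c\alpha$ for $x\in sI$, with $c=0$ if $I_0=\emptyset$. The edge conditions hold inside $I$, inside $sI$, and on the edges with label $\alpha$. Any other edge joins some $x\in sI\setminus I$ to some $y\in I\setminus sI$. As $I$ is an upper set in $J$, we have $x<y$, and hence $sx<sy$. But $sx\in I$ and $sy\notin I$, so no such edge exists.
\end{proof}

\begin{lemma}\label{lem:dihedral}
Let $e\colon x\xrightarrow{\beta}y$ be an edge of an interval $I$, let $\zeta\in A(e)$, and put $D=\langle s_\beta,s_\zeta\rangle x$. For each $\mu\in\cK(I)$ there is $\nu\in\fh^*$ such that $\mu_u-u\nu$ is constant for $u\in D\cap I$. The number
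\[ \mu(e,\zeta):=\langle x\nu,\zeta^\vee\rangle \]
is a fixed rational combination of $\mu(e)$ and $\mu(f)$, for an edge $f$ of $[x,y]$. Moreover
\[ \mu(e,\zeta)+\mu(e,\zeta')=\langle\beta,\zeta^\vee\rangle\,\mu(e). \]
\end{lemma}

\begin{proof}
The Bruhat graph induced on a coset of a reflection subgroup is isomorphic to the Bruhat graph of that subgroup \cite[Theorem 1.4]{Dy}. So $D$ is a dihedral Bruhat graph, in which the length of a vertex is its number of incoming edges. By Lemma \ref{lem:A}(a) this length increases by at least $3$ from $x$ to $y$. Hence $D$ contains a path $x\to u_1\to u_2\to y$. Let $f$ be its first edge.

Choose $\nu$ with $\nu(e)=\mu(e)$ and $\nu(f)=\mu(f)$. After subtracting $\nu$ and a constant, $\mu$ vanishes at $x,y,u_1$. Any two elements of $D$ of opposite parity are joined by an edge. An element $u\in D\cap I$ of the parity of $x$ is joined to $y$ and $u_1$ by edges with different labels, so $\mu_u=0$. The other elements are joined to $x$ and $u_2$, so $\mu$ vanishes on them too. This proves the first claim. The second holds because $x^{-1}\zeta^\vee$ is a rational combination of $\gamma_e^\vee$ and $\gamma_f^\vee$. The last follows from $\zeta^\vee+(\zeta')^\vee=\langle\beta,\zeta^\vee\rangle\beta^\vee$.
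\end{proof}

If $\mu$ is a weight, then simply $\mu(e,\zeta)=\langle x\mu,\zeta^\vee\rangle$.

\begin{defin}\label{def:C}
For $e\colon x\xrightarrow{\beta}y$ define, on the hyperplanes $\mu(e)\in L$ and $\beta=0$ respectively,
\[ C_e(\mu)=\prod_{\{\zeta,\zeta'\}\subset A(e)}p\bigl(\mu(e,\zeta)\bigr),\qquad
C_e^\vee=\prod_{\{\zeta,\zeta'\}\subset A(e)}p(\zeta)=\prod_{\zeta\in A(e)}\delta(\zeta,h). \]
Since $p$ is even and elliptic, either member of each pair may be used.
\end{defin}

Return to \eqref{E:IJ}. For $\mu\in\cK(J)$ and $x\in J$ define $a_x$ and $p_x$ by
\[ \mu_x-\mu_{sx}=a_x\alpha,\qquad p_x=\begin{cases}p(a_x)&\text{if }sx>x,\\ 1&\text{if }sx<x.\end{cases} \]
Let $e\colon x\xrightarrow{\beta}y$ be an edge of $J$ with $\beta\ne\alpha$. By Lemma \ref{lem:ext}(a) we have $\mu(se)=\mu(e)$, and in Lemma \ref{lem:dihedral} the same $\nu$ serves for $D$ and $sD$. Thus $\mu(se,s\zeta)=\mu(e,\zeta)$ whenever both sides are defined. If $\alpha\in A(e)$, then $\mu(e,\alpha)=a_x$, because $sx\in D\cap J$. Lemma \ref{lem:A}(b) now gives
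\begin{equation}\label{E:Crec}
a_x=a_y\quad\text{and}\quad p_x\,C_{se}=p_y\,C_e\qquad\text{on the hyperplane }\mu(e)=0.
\end{equation}

\section{Elliptic classes of Bruhat intervals}

\subsection{Definition}
We define meromorphic functions $E_{v,w}(t,\mu)$ on $\fh\times\cK([v,w])$, unchanged when a constant is added to $\mu$. The group $W$ acts on such functions through $t$ only. Put $E_{\id,\id}=1$, and $E_{v,w}=0$ if $v\not\le w$. For each $w\ne\id$ choose a simple reflection $s=s_\alpha$ with $sw<w$. For $v\le w$, extend $\mu$ to $J$ and set
\begin{equation}\label{E:rec}
E_{v,w}=\delta(\alpha,a_v)\;sE_{v,sw}+p_v\;sE_{sv,sw}.
\end{equation}
The choice of extension does not matter. Indeed, if it is not unique, then $sv<v$, $v\not\le sw$ and $[sv,sw]\subset sI$, so the right side is $sE_{sv,sw}$ and Lemma \ref{lem:ext}(b) applies. Note that $E_{w,w}=1$.

Our choices give a reduced word $w=s_{i_1}\cdots s_{i_\ell}$. The roots $\eta_n=s_{i_1}\cdots s_{i_{n-1}}\alpha_{i_n}$ are the elements of $S(w)$. Iterating \eqref{E:rec} yields
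\begin{equation}\label{E:subword}
E_{v,w}=\sum_F\ \prod_{n\in F}\delta(\eta_n,a^F_n)\prod_{n\in F'}p(a_n^F).
\end{equation}
Here $F$ runs over the sets of positions whose deletion leaves a word, possibly non-reduced, with product $v$. The set $F'$ consists of the remaining positions at which $p_x=p(a_x)$ is used, so $|F|+2|F'|=\ell(w)-\ell(v)$. Each $a_n^F$ is a linear form in $\mu$ which restricts to a coroot on $\fh^*$. By induction and Lemma \ref{lem:ext}(a),
\[ \sum_{n\in F}a_n^F\,\eta_n=\mu_v-\mu_w . \]
Hence for $\omega=j+k\tau\in L$, $\lambda\in X^*(T)$ and $\xi\in\fh_{\rm int}$,
\begin{align}
E_{v,w}(t,\mu+\omega\lambda)&=\be\bigl(-k(v\lambda-w\lambda)\bigr)\,E_{v,w}(t,\mu),\label{E:permu}\\
E_{v,w}(t+\omega\xi,\mu)&=\be\bigl(-k\langle\mu_v-\mu_w,\xi\rangle\bigr)\,E_{v,w}(t,\mu).\label{E:pert}
\end{align}

\begin{remark}
For $G$ of finite type and $\mu\in\fh^*$, the relation \eqref{E:rec} is a renormalization of the $R$-matrix recursion of \cite{RW20}, and \eqref{E:subword} is the elliptic Billey formula of Lenart--Xiong--Zhong \cite{LXZ}. The similarity between Propositions \ref{prop:resmu} and \ref{prop:rest} reflects the mirror symmetry of \cite{RW22}. We do not use these identifications.
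\end{remark}

\subsection{Residues and a Chevalley-type recursion}
All linear forms in $\mu$ below restrict to coroots on $\fh^*$, and this is how we tell their hyperplanes apart. It also shows that the formulae for a subinterval can be pulled back to the local weights of a larger interval.

\begin{prop}\label{prop:resmu}
The poles of $E_{v,w}$ are at most simple. They lie on the hyperplanes $\beta\in L$ with $\beta\in S(w)$, and $\mu(e)\in L$ with $e\colon v\to x$ an edge of $[v,w]$. For such an edge,
\[ \bigl(\mu(e)\,E_{v,w}\bigr)\big|_{\mu(e)=0}=C_e\,E_{x,w}. \]
\end{prop}

The right side makes sense, since an edge $f$ starting at $x$ has $\gamma_f\neq\gamma_e$.

\begin{proof}
The claim about poles in $t$ is clear from \eqref{E:subword}. For the rest we use induction on $\ell(w)$ and work on $\cK(J)$. By \eqref{E:rec}, poles in $\mu$ can occur only along $a_v\in L$, and along $\mu(e)=\mu(se)\in L$ for edges $e\colon v\to x$ of $[v,w]$ with label different from $\alpha$. These hyperplanes are distinct. By \eqref{E:permu} it suffices to treat those through the origin.

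Along $\mu(e)=0$ the pole is at most simple. By induction and \eqref{E:Crec}, its residue is
\[ \delta(\alpha,a_v)\,C_e\,sE_{x,sw}+p_v\,C_{se}\,sE_{sx,sw}
=C_e\bigl(\delta(\alpha,a_x)\,sE_{x,sw}+p_x\,sE_{sx,sw}\bigr)=C_eE_{x,w}. \]
This includes the cases $x\not\le sw$ and $sx\not\le sw$, where the corresponding term of \eqref{E:rec} has no pole.

Now let $u=\min(v,sv)$, $a=a_u$, $g_0=sE_{u,sw}$ and $g_1=sE_{su,sw}$. An edge with label $\alpha$ has $C_e=1$. So by induction $g_1$ and $g_0-g_1/a$ have no pole along $a=0$. Hence
\[ E_{su,w}=\delta(\alpha,-a)\,g_1+g_0 \]
has none either. By \eqref{E:delta},
\[ E_{u,w}=\delta(\alpha,a)\,g_0+p(a)\,g_1=\delta(\alpha,a)\,E_{su,w}+p(\alpha)\,g_1 , \]
which has at most a simple pole along $a=0$, with residue $E_{su,w}$. This proves the claim both for $v=su$ and for $v=u$.
\end{proof}

\begin{theorem}\label{thm:chev}
Let $v<w$, and let $\lambda\in X^*(T)$ satisfy $v\lambda\ne w\lambda$. Then
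\begin{equation}\label{E:chev}
E_{v,w}(\mu)=\sum_{e\colon v\xrightarrow{\beta}x}\ \sum_{0\le j,k<|m|}\frac{\be(k\beta)}{m}\,\delta(v\lambda-w\lambda,z)\;C_e(\mu-z\lambda)\;E_{x,w}(\mu-z\lambda),
\end{equation}
where $e$ runs over the edges of $[v,w]$ starting at $v$ with $m:=\lambda(e)\ne0$, and $z=(\mu(e)+j+k\tau)/m$.
\end{theorem}

\begin{proof}
We first find the residue along $\mu(e)=-\omega$, where $\omega=j+k\tau$. Choose $\nu\in X^*(T)$ with $\nu(e)=1$, so that $v\nu-x\nu=\beta$. Shift $\mu$ by $\omega\nu$ in Proposition \ref{prop:resmu}. The factor $C_e$ is unchanged, and \eqref{E:permu} gives
\[ \bigl((\mu(e)+\omega)\,E_{v,w}\bigr)\big|_{\mu(e)=-\omega}=\be(k\beta)\,C_e\,E_{x,w}. \]
Now take $(t,\mu)$ generic and consider
\[ z\longmapsto E_{v,w}(\mu-z\lambda)\,\delta(v\lambda-w\lambda,z). \]
This function is elliptic, by \eqref{E:delta} and \eqref{E:permu}. Modulo $L$, its possible poles are $z=0$ and the points $z$ in the statement. They are distinct and at most simple. The residue at $0$ is $E_{v,w}(\mu)$. The residue at each other point is the negative of the corresponding summand of \eqref{E:chev}. The residues add up to zero.
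\end{proof}

For $\lambda=\rho$, the recursion \eqref{E:chev} determines every $E_{v,w}$ from $E_{w,w}=1$. So $E_{v,w}$ does not depend on our choices, and \eqref{E:rec} holds for \emph{every} simple $s$ with $sw<w$.

\begin{prop}\label{prop:rest}
For every edge $e\colon x\xrightarrow{\beta}w$ we have $(\beta\,E_{v,w})|_{\beta=0}=C_e^\vee\,E_{v,x}$.
\end{prop}

\begin{proof}
We use induction on $\ell(w)$. Let $s=s_\alpha$ with $sw<w$. For $\beta=\alpha$ the claim follows from \eqref{E:rec}, since $s$ fixes the hyperplane $\alpha=0$ pointwise. Let $\beta\ne\alpha$. On pairs of functions $(f_v,f_{sv})$ define
\[ (\cT f)_u=\delta(\alpha,a_u)\,sf_u+p_u\,sf_{su}. \]
Then $E_{\bullet,y}=\cT E_{\bullet,sy}$ whenever $sy<y\le w$. Since $a_{su}=-a_u$ and $p_up_{su}=p(a_u)$, the identities \eqref{E:delta} give $\cT^2=p(\alpha)$. By induction, applied to $se\colon sx\to sw$, the residue is
\[ s(C^\vee_{se})\cdot(\cT E_{\bullet,sx})_v=
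\begin{cases}s(C^\vee_{se})\,E_{v,x}&\text{if }sx<x,\\ s(C^\vee_{se})\,p(\alpha)\,E_{v,x}&\text{if }sx>x.\end{cases} \]
In both cases this is $C_e^\vee E_{v,x}$, by Lemma \ref{lem:A}(b).
\end{proof}

Let $\psi_{v,w}=\sum_F\prod_{n\notin F}\eta_n$, where $F$ runs over the sets in \eqref{E:subword} with $|F|=\ell(w)-\ell(v)$. This is the polynomial of degree $\ell(v)$ in Billey's formula \cite{Bi}. For regular $\mu$, the Taylor expansion at $t=0$ has the form
\begin{equation}\label{E:leading}
E_{v,w}\cdot\prod_{\beta\in S(w)}\beta=\psi_{v,w}+(\text{terms of higher degree}).
\end{equation}
For generic $\mu$ this is read off from \eqref{E:subword}. It extends to all regular $\mu$ because the Taylor coefficients are holomorphic there, by Proposition \ref{prop:resmu}. Taking lowest terms in Proposition \ref{prop:rest} and using Lemma \ref{lem:A}(a), we recover the familiar congruence
\begin{equation}\label{E:GKM}
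\psi_{v,y}\equiv\psi_{v,x}\pmod\beta\qquad\text{for every edge }x\xrightarrow{\beta}y .
\end{equation}

\section{Equivariant multiplicities and smoothness}

Fix $v$. Let $X(y)^\circ=ByB/B$, and give $N_y=Y(v)\cap X(y)^\circ$ its reduced structure. We say that $Y(v)$ is \emph{smooth at} $w$ if the finite dimensional slice $N_w$ is smooth at $w$. In finite type this is the usual notion, by \cite[Lemma A.4]{KL}.

As a $T$-variety, $X(y)^\circ$ is the module $\bigoplus_{\beta\in S(y)}\C_\beta$, with attractive origin $y$. Its $T$-stable irreducible curves are the coordinate axes, and the $\beta$-axis lies in $N_y$ if and only if $\beta\in S(y/v)$. We use the following standard facts about a nonempty closed $T$-stable subvariety of such a module \cite{Br97,Br99}. It contains the origin, and it contains a $T$-stable curve unless it is a point. If it is smooth at the origin, then it is equivariantly isomorphic to its tangent space there.

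\begin{lemma}\label{lem:chart}
Let $x\xrightarrow{\beta}y$ be an edge, and let $o\neq y$ be a point of the $\beta$-axis of $X(y)^\circ$. There are a $T$-stable open neighborhood $\Omega\subset X(y)^\circ$ of $o$ and a smooth equivariant map $\phi\colon\Omega\to X(x)^\circ$ such that $\phi(o)=x$ and $\phi^{-1}(N_x)=N_y\cap\Omega$.
\end{lemma}

\begin{proof}
We use the chart of \cite{KWY}; see \cite[\S\S7.1, 7.3]{Ku02} for the Kac--Moody case. Let $U,U^-$ be the unipotent parts of $B,B^-$, and put $U_1=U\cap xU^-x^{-1}$ and $U_2=U^-\cap xU^-x^{-1}$. The map $(u_2,u_1)\mapsto u_2u_1xB$ identifies $U_2\times U_1$ with the open set $xU^-B/B$. Define $\phi(u_2u_1xB)=u_1xB$. This map is $T$-equivariant and sends each point into its own $B^-$-orbit. It contracts the curve $U_{-\beta}xB/B$, which contains $o$, to $x$.

For $o'$ on this curve consider the map $U_1\to X(x)^\circ$, $u\mapsto\phi(uo')$. It is an isomorphism for $o'=x$. So its differential at $u=1$ is bijective for $o'$ near $x$, and by equivariance for $o'=o$. Since $U_1o\subset X(y)^\circ$, the restriction of $\phi$ to $X(y)^\circ$ is smooth at $o$. Take for $\Omega$ its smooth locus.
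\end{proof}

Part (a) of the next result is the criterion of Kumar \cite{Ku96}, with Brion's argument \cite{Br97}. We include the proof because we need it for opposite Schubert varieties of arbitrary Kac--Moody groups.

\begin{prop}\label{prop:smooth}
(a) If $\psi_{v,w}=\prod_{\beta\in S(w)\setminus S(w/v)}\beta$, then $Y(v)$ is smooth at $w$.

(b) If $Y(v)$ is smooth at $w$, then for every edge $e\colon x\xrightarrow{\beta}y$ of $[v,w]$,
\begin{equation}\label{E:weights}
S(y/v)\setminus\{\beta\}\ \equiv\ S(x/v)\sqcup A(e)\qquad\text{as multisets in }\fh^*/\C\beta .
\end{equation}
\end{prop}

\begin{proof}
(a) We show by induction on $y\ge v$ that $N_y$ has pure codimension $\ell(v)$, and that its class in $H_T^*(X(y)^\circ;\C)=\C[\fh]$ is $\psi_{v,y}$. For $y=v$ the variety $N_v$ contains no axis, so it is a point, and the claim holds. For $y>v$ the variety $N_y$ contains an axis, so every irreducible component has positive dimension and contains an axis. Lemma \ref{lem:chart} then gives the codimension.

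For $\beta\in S(y)$, the torus $T'=(\ker\beta)^\circ$ fixes $o$. Restricting $T'$-equivariant classes to $o$ in Lemma \ref{lem:chart} gives $[N_y]\equiv[N_{s_\beta y}]\pmod\beta$, where $N_x=\emptyset$ for $x\not\ge v$. By \eqref{E:GKM}, the polynomial $[N_y]-\psi_{v,y}$ is divisible by every $\beta\in S(y)$. It is homogeneous of degree $\ell(v)<\ell(y)$, so it vanishes.

Now project $N_w$ to $V=\bigoplus_{\beta\in S(w/v)}\C_\beta$. The fiber over $0$ contains no axis, so it is a point, and the projection is finite by the graded Nakayama lemma. The hypothesis gives $\dim N_w=\dim V$, so every component maps onto $V$. The degree of the projection is the ratio of the equivariant multiplicities of $N_w$ and $V$ \cite[\S4.3]{Br97}. These are $\psi_{v,w}/\prod_{S(w)}\beta$ and $1/\prod_{S(w/v)}\beta$, so the degree is $1$. Thus $N_w$ is irreducible, and finite and birational over $V$. Hence $N_w\cong V$.

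(b) By Lemma \ref{lem:chart} and descending induction, $N_y$ is smooth for all $y\in[v,w]$. Its tangent weights at $y$ are those of its $T$-stable curves, namely $S(y/v)$. The torus $T'$ fixes the $\beta$-axis pointwise, so the $T'$-weights of the normal bundle of $N_y$ in $X(y)^\circ$ are constant along it. At $o$ they are those of the normal space of $N_x$ at $x$, by Lemma \ref{lem:chart}. Therefore
\[ S(y)\setminus S(y/v)\equiv S(x)\setminus S(x/v) \]
as multisets modulo $\beta$. Subtract this from $S(y)\setminus\{\beta\}\equiv S(x)\sqcup A(e)$, which holds by Lemma \ref{lem:A}(a).
\end{proof}

\section{The elliptic $\Lambda$-Bruhat graph}\label{sec:graph}

Let $\Lambda$ be admissible on $[v,w]$. Grouping the marked paths by their first edge, we can write \eqref{E:H} as $H_\Lambda=H_v$, where $H_w=1$ and
\begin{equation}\label{E:nested}
H_x(\mu)=\sum_{\substack{e\colon x\xrightarrow{\beta}y\\ e\in\Gamma}}\ \sum_{0\le j,k<|m(e)|}\frac{\be(k\beta)}{m(e)}\,\delta(\cW(x),z)\,C_e\bigl(\mu-z\Lambda(x)\bigr)\,H_y\bigl(\mu-z\Lambda(x)\bigr),
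\end{equation}
with $z=(\mu(e)+j+k\tau)/m(e)$. We take \eqref{E:nested} as the meaning of \eqref{E:H} in general: the sum $H_y$ is formed first, as a meromorphic function, and then $\mu-z\Lambda(x)$ is substituted.

Call $\Lambda$ \emph{nondegenerate} if $\langle\Lambda(y),\gamma_e^\vee\rangle\ne0$ for every edge $e\colon x\to y$ of $\Gamma$. Constant admissible functions and Zariski generic functions are nondegenerate.

\begin{theorem}\label{thm:path}
For all $v\le w$ and all admissible $\Lambda$, the recursion \eqref{E:nested} is well defined and $H_\Lambda=E_{v,w}$. If $\Lambda$ is nondegenerate, then each summand of \eqref{E:H} is a well defined meromorphic function, so no order of summation is needed.
\end{theorem}

\begin{proof}
Theorem \ref{thm:chev} with $\lambda=\Lambda(x)$ gives $H_x=E_{x,w}$, by descending induction on $x$.

Let $\Lambda$ be nondegenerate, and fix a marked path. The map $\mu^i\mapsto\mu^{i-1}$ is the projection along $\Lambda(x_i)$ onto the hyperplane $\mu(e_i)=-\omega_i$. For $i<r$, the vector $\Lambda(x_i)$ is also transversal to the preceding hyperplane $\mu(e_{i+1})=-\omega_{i+1}$. Hence $\mu\mapsto\mu^{i-1}$ maps onto the hyperplane $\mu(e_i)=-\omega_i$. The forms $\mu(e_{i-1})$ and $\mu(e_i,\zeta)$ are not constant there, so no factor is identically infinite.
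\end{proof}

In particular the path sum \eqref{E:H} equals the subword sum \eqref{E:subword} at every point $w$ of $Y(v)$, whether smooth or singular.

\section{An elliptic colored hook formula}

\subsection{Proof of Theorem \ref{thm:main}}
The first assertions follow from Theorem \ref{thm:path} and Proposition \ref{prop:resmu}. If $\kappa$ is a local weight, then all $\kappa(e)$ are rational. For $e\colon v\to x$ we have $\kappa(e)>0$, because $\kappa_v-\kappa_x$ is a nonempty sum of positive roots. As $h\notin\Q L$, the local weight $h\kappa$ is regular, and (b) implies (c). If (c) holds, then \eqref{E:leading} gives the hypothesis of Proposition \ref{prop:smooth}(a). So (c) implies (a).

Assume (a). Summing \eqref{E:weights} and using $\zeta+\zeta'\in\C\beta$, we see that $\kappa$ is a local weight. Put $\Pi_y=\prod_{\beta\in S(y/v)}\delta(\beta,h)$. We prove by induction on $y\in[v,w]$ that
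\[ \Delta_y(t):=E_{v,y}(t,h\kappa)-\Pi_y(t) \]
vanishes. This is clear for $y=v$, so let $y>v$. Both terms have at most simple poles, along the hyperplanes $\beta\in L$ with $\beta\in S(y)$. By \eqref{E:pert} and \eqref{E:delta}, the shift $t\mapsto t+(j+k\tau)\xi$ with $\xi\in\fh_{\rm int}$ multiplies both terms by
\[ \be\bigl(-k\,c(\xi)\bigr),\qquad c(\xi)=h\sum_{\beta\in S(y/v)}\beta(\xi). \]

Let $e\colon x\xrightarrow{\beta}y$ be an edge. If $x\not\ge v$, then neither term has a pole along $\beta=0$, by Proposition \ref{prop:rest}. If $x\ge v$, then the residue of the first term is $C_e^\vee\Pi_x$, by Proposition \ref{prop:rest} and induction. By \eqref{E:weights}, the residue of $\Pi_y$ is $\Pi_x\prod_{\zeta\in A(e)}\delta(\zeta,h)$, which is the same. So $\Delta_y$ has no pole along $\beta=0$. By quasi-periodicity it is entire.

Choose $\xi$ with $\alpha_i(\xi)=1$ for all $i$. Then $c=c(\xi)$ is a positive integer multiple of $h$, so $c\notin L$. The entire function $f(z)=\Delta_y(t+z\xi)$ satisfies $f(z+1)=f(z)$ and $f(z+\tau)=\be(-c)f(z)$. Its Fourier coefficients obey $(q^n-\be(-c))f_n=0$, so $f=0$. This proves (b).

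It remains to treat the individual summands at $\mu=h\kappa$. Fix a marked path. Modulo $\Q L$, each of the numbers $z_i$ and $\mu^{i-1}(e_i,\zeta)$ is $h$ times a rational function of $\Lambda$. This function has rational coefficients, by Lemma \ref{lem:dihedral}, and does not depend on the marks. It suffices to show that none of these functions is zero, and we may set all marks to $0$. We know that $\mu^r(e_r)=h\kappa(e_r)\ne0$. Suppose that $\mu^i(e_i)$ is not identically zero, and let $g$ be one of the forms $\mu(e_{i-1})$, $\mu(e_i,\zeta)$. Then
\[ g(\mu^{i-1})=g(\mu^i)-\mu^i(e_i)\,\frac{g(\Lambda(x_i))}{\langle\Lambda(x_i),\gamma_{e_i}^\vee\rangle}. \]
Here $\mu^i$ does not involve $\Lambda(x_i)$, and $g$ restricts to a coroot other than $\pm\gamma_{e_i}^\vee$. So $g(\mu^{i-1})$ depends nontrivially on $\Lambda(x_i)$. Descending induction on $i$ completes the proof.\qed

\subsection{Minuscule elements}
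Let $\lambda$ be a dominant integral weight, and suppose that $w$ is minimal in its coset modulo the stabilizer of $\lambda$. Then $\Lambda\equiv\lambda$ is admissible. Put $\sigma_i=(\mu(e_i)+\omega_i)/m_i$ and $\sigma_{r+1}=0$. The data in \eqref{E:H} become
\begin{equation}\label{E:const}
\cW(x_i)=m_1\beta_1+\dots+m_i\beta_i,\qquad z_i=\sigma_i-\sigma_{i+1},\qquad \mu^{i-1}=\mu-\sigma_i\lambda .
\end{equation}

Recall that $w$ is \emph{$\lambda$-minuscule} if $\langle w\lambda,\beta^\vee\rangle=-1$ for all $\beta\in S(w)$. Then $w\lambda$ is pre-dominant, meaning that its pairings with positive coroots are at least $-1$. Reflecting a pre-dominant weight in a positive root with pairing $-1$ preserves this property \cite[Lemma 4.1]{Na}. Hence all $m_i$ equal $1$, and the paths in $\Gamma$ ending at $w$ are the paths in Nakada's formula. For $v=\id$ the slice $N_w=X(w)^\circ$ is smooth and $\kappa_x=x\rho-\rho$. Theorem \ref{thm:main} therefore gives the following.

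\begin{corol}[Elliptic Nakada formula]\label{cor:Nakada}
Let $w$ be $\lambda$-minuscule, with $\lambda$ dominant integral. For $\mu\in\fh^*$ put $\sigma_i=\langle x_i\mu,\beta_i^\vee\rangle$ and $\sigma_{r+1}=0$. Then
\[ \lim_{\mu\to h\rho}\ \sum_{\id=x_r\to\dots\to x_0=w}\ \prod_{i=1}^rC_{e_i}(\mu-\sigma_i\lambda)\,\delta(\beta_1+\dots+\beta_i,\ \sigma_i-\sigma_{i+1})=\prod_{\beta\in S(w)}\delta(\beta,h), \]
where the sum is over paths in $\Gamma$.
\end{corol}

\subsection{Cohomology and K-theory}
For the K-theoretic statement, fix a generic real weight $\nu$ with $0<\nu(e)<1$ for all edges $e$ of $[\id,w]$. Given a path and integers $0\le k_i<m_i$, put $c_i=(\nu(e_i)+k_i)/m_i$ and $c_{r+1}=0$. Let $\chi_i=1$ if $c_i<c_{i+1}$, and $\chi_i=0$ otherwise.

\begin{corol}\label{cor:limits}
Let $G$ be any Kac--Moody group and $v\le w$. Let $\Lambda$ be any admissible function, and let $\lambda$ be as in \eqref{E:const}. The following are equivalent.
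\begin{enumerate}
\item[(a)] $Y(v)$ is smooth at $w$.
\item[(b)] The identity \eqref{E:MNS} holds for $\Lambda$.
\item[(c)] For the constant admissible function $\lambda$ and an indeterminate $\hbar$,
\[ \sum_{\substack{v\le x_r\to\dots\to x_0=w\\ 0\le k_i<m_i}}\hbar^{(\ell(w)-\ell(x_r)-r)/2}(1-\hbar)^r\prod_{i=1}^r\frac{\be\bigl(k_i\beta_i+\chi_i\cW(x_i)\bigr)}{\be(\cW(x_i))-1}=\prod_{\beta\in S(w/v)}\frac{\be(\beta)-\hbar}{\be(\beta)-1}. \]
\end{enumerate}
\end{corol}

\begin{proof}
In each case we form limits
\[ \Phi_{u,y}=\lim\varepsilon^{\ell(y)-\ell(u)}E_{u,y},\qquad g(\beta)=\lim\varepsilon\,\delta(\beta,h). \]

For (b), replace $(t,h)$ by $(\varepsilon t,\varepsilon)$ and let $\varepsilon\to0$ through irrational numbers, with $\mu$ fixed and generic. Then $\varepsilon\,\delta(\varepsilon x,z)\to1/x$ and $\varepsilon^2p(z)\to1$. So $g(\beta)=1+1/\beta$, and $\Phi_{u,y}=\sum_F\prod_{n\in F}1/\eta_n$ by \eqref{E:subword}. By the maximum principle, the convergence is locally uniform on the set of all regular $\mu$. The $m^2$ marks of an edge contribute equally, so \eqref{E:nested} becomes
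\[ \Phi_{x,w}=\sum_{e\colon x\to y}\frac{m(e)}{\cW(x)}\,\Phi_{y,w}. \]

For (c), take $h$ real and irrational, $\hbar=\be(-h)$, $\varepsilon=(1-\hbar)/(2\pi\sqrt{-1})$ and $\mu=\tau\nu$, and let $\operatorname{Im}\tau\to\infty$. The product formula for $\theta$ gives $g(\beta)=(\be(\beta)-\hbar)/(\be(\beta)-1)$. For real $c,c'$ with $c\notin\Z$, it also gives $\varepsilon^2p(c\tau+c')\to\hbar$ and
\[ \varepsilon\,\delta(x,c\tau+c')\to\frac{1-\hbar}{\be(x)-1}\cdot\begin{cases}1&\text{if }0<c<1,\\ \be(x)&\text{if }-1<c<0.\end{cases} \]
We apply these limits to \eqref{E:H}, using \eqref{E:const}. The sum over $j_i$ cancels the factor $1/m_i$.

In both cases, the identity to be proved thus reads $\Delta_w=0$, where now
\[ \Delta_y=\sum_{u\in[v,y]}\Phi_{u,y}-\prod_{\beta\in S(y/v)}g(\beta). \]
If $\Delta_w=0$, then the terms of lowest degree at $t=0$, computed from \eqref{E:subword}, give the hypothesis of Proposition \ref{prop:smooth}(a).

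Conversely, assume (a). For an edge $e\colon x\xrightarrow{\beta}y$, the limit of Proposition \ref{prop:rest} is
\[ \bigl(\Phi_{u,y}/g(\beta)\bigr)\big|_{\beta=0}=\Phi_{u,x}\prod_{\zeta\in A(e)}g(\zeta). \]
Assume by induction that $\Delta_x=0$ for $v\le x<y$. Then $\Delta_y$ has no poles, by \eqref{E:weights}. In case (b) it is a polynomial which tends to $1-1=0$ along generic rays, so it vanishes. In case (c) it is a Laurent polynomial in the $\be(\alpha_i)$. By \eqref{E:subword} it is also a polynomial in the functions $1/(\be(\beta)-1)$, so it stays bounded in every generic imaginary direction and is constant. Let all $\be(\alpha_i)\to\infty$. In a term of \eqref{E:subword} with $F\ne\emptyset$, the position $n=\max F$ has $a_n^F(\nu)>0$. Its factor therefore tends to $0$, while the other factors stay bounded. So the constant is again $1-1=0$.
\end{proof}

\begin{remark}\label{rem:parabolic}
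Let $P$ be a standard parabolic subgroup and $v\le w$ minimal coset representatives. Let $\Lambda$ be admissible on the interval $[v,w]^P$ in the sense of \cite{MNS22}, so that its values are $W_P$-invariant. Composing with $W\to W/W_P$ gives an admissible function on $[v,w]$. Edges inside a coset have multiplicity $0$, and an edge between two cosets lifts uniquely once its upper end is lifted. So the paths ending at $w$ in the two graphs correspond bijectively, with the same $m_i$ and $\cW(x_i)$. Thus our results cover $G/P$, and Corollary \ref{cor:limits} contains \cite[Theorem 1.1]{MNS22}.
\end{remark}

\section{Examples}

For $\mu\in\fh^*$ write $d_i=\langle\mu,\alpha_i^\vee\rangle$.

\subsection{Two classical identities}
For $v=\id$, $w=s_1$ and $\Lambda\equiv m\rho$ with $m>0$, Theorem \ref{thm:path} is the distribution relation
\[ \frac1m\sum_{j,k=0}^{m-1}\be(k\alpha_1)\,\delta\Bigl(m\alpha_1,\frac{d_1+j+k\tau}{m}\Bigr)=\delta(\alpha_1,d_1). \]
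For $w=s_1s_3$ in type $A_3$ and $\Lambda\equiv\rho$, it is Fay's identity
\[ \delta(\alpha_1+\alpha_3,d_1)\,\delta(\alpha_3,d_3-d_1)+\delta(\alpha_1+\alpha_3,d_3)\,\delta(\alpha_1,d_1-d_3)=\delta(\alpha_1,d_1)\,\delta(\alpha_3,d_3). \]

\subsection{The Grassmannian $\mathrm{Gr}(2,4)$}
Let $v=\id$ and $w=s_2s_1s_3s_2$, which corresponds to the partition $(2,2)$. Let $\lambda$ be the second fundamental weight. Write $\alpha_{12}=\alpha_1+\alpha_2$ and so on, and put $\cW=\alpha_{12}+\alpha_{23}$. There are four paths from $\id$ to $w$, given by the two standard tableaux and the two domino tilings. Their sum is
\[ H_\Lambda(\mu)=\delta(\alpha_{23},d_3-d_1)\Bigl(\delta(\cW,d_2)\,\delta(\alpha_{123},d_1)\,\delta(\alpha_2,d_1)+p(d_1)\,\delta(\cW,d_1+d_2)\Bigr)+(1\leftrightarrow3). \]
The poles along $d_1=d_3$ cancel. Indeed, by \eqref{E:subword} this function equals
\[ \delta(\alpha_2,d_2)\,\delta(\alpha_{12},d_1)\,\delta(\alpha_{23},d_3)\,\delta(\alpha_{123},d_2)+p(d_2)\,\delta(\alpha_{12},d_1+d_2)\,\delta(\alpha_{23},d_2+d_3). \]
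At $d_1=d_2=d_3=h$ the second term vanishes, and the first is the product over the four hooks.

\subsection{A smooth point which needs a local weight}\label{ss:local}
In type $A_4$ take $v=13425$ and $w=54231$. The variety $Y(v)$ is the preimage of the Schubert variety of shape $(1,1)$ in $\mathrm{Gr}(3,5)$, and $w$ maps to the point of shape $(2,2,1)$. The skew shape is a union of straight shapes, so $Y(v)$ is smooth at $w$ (see the examples in \cite{MNS22}).

The five covers of $v$ all lie below $w$, and each has $\kappa(e)=1$. Their roots $\gamma_e$ are
\[ \alpha_1,\qquad\alpha_2,\qquad\alpha_3+\alpha_4,\qquad\alpha_1+\alpha_2+\alpha_3,\qquad\alpha_4 . \]
The first three have the same sum as the last two, so no weight pairs to $1$ with all five coroots. Hence $\kappa$ is not a weight, even up to a constant. The formula \eqref{E:main} at this point takes place outside the usual space $\fh^*$ of dynamical parameters.

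\begin{thebibliography}{MNS24}

\bibitem[AO]{AO} M.~Aganagic and A.~Okounkov, \emph{Elliptic stable envelopes}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[Bi]{Bi} S.~Billey, \emph{Kostant polynomials and the cohomology ring for $G/B$}, Duke Math. J. \textbf{96} (1999).

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

\bibitem[BL]{BL} L.~Borisov and A.~Libgober, \emph{Elliptic genera of singular varieties}, Duke Math. J. \textbf{116} (2003).

\bibitem[Br97]{Br97} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997).

\bibitem[Br99]{Br99} M.~Brion, \emph{Rational smoothness and fixed points of torus actions}, Transform. Groups \textbf{4} (1999).

\bibitem[Dy]{Dy} M.~Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. \textbf{78} (1991).

\bibitem[GKM]{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998).

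\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979).

\bibitem[KWY]{KWY} A.~Knutson, A.~Woo and A.~Yong, \emph{Singularities of Richardson varieties}, Math. Res. Lett. \textbf{20} (2013).

\bibitem[KS]{KS} Y.~Kononov and A.~Smirnov, \emph{Pursuing quantum difference equations II: 3D-mirror symmetry}, arXiv:2008.06309.

\bibitem[Ku96]{Ku96} S.~Kumar, \emph{The nil Hecke ring and singularity of Schubert varieties}, Invent. Math. \textbf{123} (1996).

\bibitem[Ku02]{Ku02} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.

\bibitem[KRW]{KRW} S.~Kumar, R.~Rim\'anyi and A.~Weber, \emph{Elliptic classes of Schubert varieties}, arXiv:1910.02313.

\bibitem[LXZ]{LXZ} C.~Lenart, R.~Xiong and C.~Zhong, \emph{Combinatorial aspects of elliptic Schubert calculus}, arXiv:2510.04336.

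\bibitem[MNS22]{MNS22} L.~C.~Mihalcea, H.~Naruse and C.~Su, \emph{Hook formulae from Segre--MacPherson classes}, arXiv:2203.16461.

\bibitem[MNS23]{MNS23} L.~C.~Mihalcea, H.~Naruse and C.~Su, \emph{Chevalley formulae for the motivic Chern classes of Schubert cells and for the stable envelopes}, arXiv:2312.17200.

\bibitem[MNS24]{MNS24} L.~C.~Mihalcea, H.~Naruse and C.~Su, \emph{Hook formula for Coxeter groups via the twisted group ring}, arXiv:2401.06516.

\bibitem[Na]{Na} K.~Nakada, \emph{Colored hook formula for a generalized Young diagram}, Osaka J. Math. \textbf{45} (2008).

\bibitem[RW1]{RW20} R.~Rim\'anyi and A.~Weber, \emph{Elliptic classes of Schubert varieties via Bott--Samelson resolution}, arXiv:1904.10852.

\bibitem[RW2]{RW22} R.~Rim\'anyi and A.~Weber, \emph{Elliptic classes on Langlands dual flag varieties}, arXiv:2007.08976.

\end{thebibliography}
\end{document}
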